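\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,nofootinbib]{revtex4}
\usepackage{times,mathptmx,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tO}{\tilde{O}} \newcommand{\tX}{\tilde{X}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
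\newcommand{\lem}[1]{Lemma~\ref{#1}}

\begin{document}
\title{A central limit theorem for quantum state redistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the second-order asymptotics of quantum state redistribution for every
finite-dimensional state. The optimal fidelity converges to the value of a
variational problem for Gaussian bosonic fields, in which two non-commuting
entropy fluctuations enter through an ordered joint distribution. For state
splitting and state merging we solve this problem in closed form. We also obtain
the second-order expansion of the partially smoothed conditional min-entropy of
an arbitrary mixed state, which Abdelhadi and Renes left open. The proof combines
a one-shot characterization, tight up to an additive constant, with a central
limit theorem for ordered products.
\end{abstract}
\maketitle

\section{Introduction}

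A coding theorem is a law of large numbers, and its $\sqrt n$ correction is a
central limit theorem. In quantum information theory the correction is well
understood when one observable governs the task, as in hypothesis testing
\cite{Li,TH}. In this paper we find it for state redistribution, which is
governed by two observables that do not commute. Redistribution is the general
problem of moving a quantum system when sender and receiver both have side
information. It contains data compression, state splitting and state merging as
special cases.

Let $\psi$ be a unit vector in a finite-dimensional space
$A \ox B \ox C \ox R$. Alice holds $AC$, Bob holds $B$, and neither can touch
$R$. They may share any finite-dimensional entangled state. Alice sends one
quantum message of dimension at most $M$, after which Bob should hold $C$. Let
$F(\psi,M)$ be the supremum of $\la\psi|\rho_{\mathrm{out}}|\psi\ra^{1/2}$ over
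all such protocols. For $0<\eps<1$, the cost at purified distance $\eps$ is
$$q_n(\eps) = \inf\{\log M : F(\psi^{\ox n},M) \ge \sqrt{1-\eps^2}\}.$$
Devetak and Yard showed that the first-order rate is $I/2$, where
$I = I(C;R|B)$ is the conditional mutual information \cite{DY}. Our subject is
the next term.

We need some notation to state the answer. Let $\rho_A,\rho_B,\ldots$ be the
marginals of $\psi$, and put
$$\alpha = \rho_{AR}, \qquad \beta = \rho_{BR}, \qquad \cH = A \ox B \ox R.$$
We may assume that the one-party marginals are invertible. Logarithms are
natural, and logarithms and inverses of states are taken on their supports. Let
$P_\alpha$ and $P_\beta$ be the support projections, acting on $\cH$, and let
$P$ project onto the intersection of their ranges. A Hermitian operator on $AR$
or on $BR$ is \emph{centered} if its mean in $\alpha$ or $\beta$ is 0. The real
span $\cO$ of the centered operators contains
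\begin{align*}
X_1 &= \log\rho_A - \log\beta - \mu_1, & \mu_1 &= S(BR)-S(A), \\
X_2 &= \log\rho_B - \log\alpha - \mu_2, & \mu_2 &= S(AR)-S(B).
\end{align*}
Note that $\mu_1+\mu_2 = I$.

Operators on $\cH$ act on the first factor of $\cV = \cH \ox \cH$. A \emph{base
point} is a unit vector $\chi \in \cV$ with marginals $\alpha$ and $\beta$. A
\emph{drift} is an operator $d = PdP \ge 0$ on $\cH$. Together they define
fields
$$\phi(O) = a(O\chi) + a^\dagger(O\chi) + \Tr(dO), \qquad O \in \cO,$$
on the bosonic Fock space $\cF(\chi)$ over $\chi^\perp$. Let $\cF_\beta(\chi)$
be the Fock space over $\chi^\perp \cap P_\beta\cV$. A vector
$u \in \cF_\beta(\chi)$ gives a functional $\omega_u$ on the Weyl algebra of
$\beta$, and this algebra has a Gaussian state $\gamma_\beta$ (see below). We
use the same notation with $\alpha$.

A \emph{Gaussian family} is a finite list of base points $\chi_j$, drifts $d_j$,
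real numbers $s_j$, and vectors $u_j \in \cF_\beta(\chi_j)$ and
$v_j \in \cF_\alpha(\chi_j)$, such that
\begin{equation}\label{e:dom}
\sum_j \omega_{u_j} \le \gamma_\beta, \qquad
\sum_j \omega_{v_j} \le \gamma_\alpha.
\end{equation}
Define $G(r)$ as the supremum, over Gaussian families, of
\begin{equation}\label{e:G}
\Re\sum_j \la v_j|\, \one[\phi_j(X_2) \le r-s_j]\,
    \one[\phi_j(X_1) \le s_j]\,|u_j\ra.
\end{equation}

\begin{theorem} For every $\psi$, the function $G$ is non-decreasing, with
limits $0$ at $-\infty$ and $1$ at $+\infty$. If
$$2\log M_n = nI + r\sqrt n + o(\sqrt n)$$
and $G$ is continuous at $r$, then
$$\lim_{n \to \infty} F(\psi^{\ox n},M_n) = G(r).$$
Consequently, for all but countably many $\eps$,
$$q_n(\eps) = \tfrac12 nI + \tfrac12 r(\eps)\sqrt n + o(\sqrt n),$$
where $r(\eps)$ is the unique point at which $G$ crosses $\sqrt{1-\eps^2}$.
\label{th:main}\end{theorem}

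We recall the terms used above. The operators $a$ and $a^\dagger$ annihilate and
create particles, $\Omega$ is the Fock vacuum, and
\begin{equation}\label{e:ccr}
[\phi(O),\phi(O')] = \la\chi|[O,O']|\chi\ra.
\end{equation}
The \emph{Weyl algebra} of $\beta$ is spanned by the unitaries $e^{i\phi(O)}$,
where $O$ is a centered operator on $\supp\beta$. By \eqref{e:ccr}, its
relations depend on neither $\chi$ nor $d$. The two functionals are
$$\gamma_\beta(e^{i\phi(O)}) = e^{-\Tr(\beta O^2)/2}, \qquad
    \omega_u(y) = \la u|y|u\ra.$$
An inequality between functionals means that their difference is positive. We
write $\cM_\beta$ for the von Neumann algebra generated in the GNS
representation of $\gamma_\beta$. For a vector $u$ in a tensor product,
$u_{BR}$ is the reduced operator of $|u\ra\la u|$ on $BR$.

The supremum can be evaluated if $B$ is trivial (splitting) or $A$ is trivial
(merging). Let $\sigma$ be either $\rho_C$ or the identity on $C$, and put
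\begin{align*}
X &= \log\rho_{CR} - \log(\sigma \ox \rho_R)
    - D(\rho_{CR}\|\sigma \ox \rho_R), \\
H &= \rho_R^{-1/2}\Tr_C(X\rho_{CR})\,\rho_R^{-1/2}, \\
V &= \Tr(\rho_{CR}X^2), \qquad W = V - \Tr(\rho_R H^2).
\end{align*}
We will see that $H$ is Hermitian and $W \ge 0$. Write $H$ in an eigenbasis of
$\rho_R$, with eigenvalues $\lambda_i$. For each pair with
$\lambda_i > \lambda_j$ take a harmonic oscillator $a_{ij}$, and let $\gamma$ be
the product of the thermal states proportional to
$(\lambda_j/\lambda_i)^{a_{ij}^\dagger a_{ij}}$. Let
$$\hat H = \sum_{\lambda_i > \lambda_j} \sqrt{\lambda_i-\lambda_j}\;|H_{ij}|\,
    (a_{ij}+a_{ij}^\dagger),$$
and let $\zeta$ be a classical Gaussian variable with mean 0 and variance
$\sum_{\lambda_i=\lambda_j}\lambda_i|H_{ij}|^2$. With $\Phi$ the standard normal
distribution function, define
\begin{equation}\label{e:closed}
G_\sigma(r) = E\,\Tr\sqrt{\gamma\,
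    \Phi\Bigl(\frac{r-\zeta-\hat H}{\sqrt W}\Bigr)\,\gamma}.
\end{equation}
If $W=0$, the middle factor means $\one[\zeta+\hat H \le r]$.

The same formula governs the \emph{partially smoothed conditional min-entropy}
$H_{\min}^\eps(C|\dot R)$ of \cite{ABJT}. This is minus the least $\lambda$ for
which some $\rho' \ge 0$ satisfies
$$\rho' \le e^\lambda\, 1 \ox \rho_R, \quad \rho'_R \le \rho_R, \quad
    \|\sqrt{\rho'}\sqrt{\rho_{CR}}\|_1 \ge \sqrt{1-\eps^2}.$$

\begin{theorem} If $V>0$, then $G_\sigma$ increases continuously and strictly
from $0$ to $1$. Let $r_\sigma(\eps)$ solve $G_\sigma(r) = \sqrt{1-\eps^2}$, or
let it be $0$ if $V=0$. The following hold for every $0<\eps<1$.

(a) If $A$ or $B$ is trivial, then
$$q_n(\eps) = \tfrac12 nI(C;R) + \tfrac12 r_{\rho_C}(\eps)\sqrt n
    + o(\sqrt n).$$

(b) For every state $\rho_{CR}$,
$$H_{\min}^\eps(C^n|\dot R^n) = nS(C|R) - r_1(\eps)\sqrt n + o(\sqrt n).$$
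\label{th:merge}\end{theorem}

\thm{th:main} has limitations. Its formula does not involve $n$, but it is an
optimization over infinite-dimensional vectors, and we have no closed form when
$A$ and $B$ are both present. In that case we also have not excluded that $G$ is
constant on an interval at a height strictly between 0 and 1. Such heights are
the only source of exceptional $\eps$. Finally, we treat only one-way protocols,
and we give no rate of convergence.

\subsection{Some previous results}

One-shot bounds for redistribution appear in \cite{BCT,DHO,AJW}. In particular
Datta, Hsieh, and Oppenheim gave an upper bound on the second-order term
\cite{DHO}. Anshu, Devabathini, and Jain characterized the one-shot cost by an
optimization over auxiliary registers and unitaries \cite{ADJ}. To our knowledge
no matching second-order bounds were known.

For splitting and merging \cite{HOW}, Anshu, Berta, Jain, and Tomamichel
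expressed the one-shot costs by partially smoothed quantities \cite{ABJT}. In
their results $-H_{\min}^\eps(C|\dot R)$ is the entanglement cost of merging.
Abdelhadi and Renes found its second-order term for pure $\rho_{CR}$. They
observed that the term does not have the same form for all states, and they left
the mixed case open \cite{AR}. Moderate deviations for splitting \cite{RTB} and
the strong converse exponent for merging \cite{BCRT} have since been found.
These concern errors that tend to 0 or 1, while \thm{th:merge} covers the range
between them.

Our method starts from Kuperberg's tracial central limit theorem
\cite{Kuperberg}. He replaces the missing joint law of non-commuting averages by
an ordered joint distribution, takes its limit through characteristic functions,
and uses the fact that a commutator of mean 0 disappears in the limit. Formula
\eqref{e:G} is such an ordered distribution. Our states are not traces, but
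$\beta$ acts as a trace on any product of $\log\beta$ with one other operator on
$BR$, and this is the commutation that we need.

We borrow several other ideas. \lem{l:clt} is a form of the central limit
theorem of Goderis, Verbeure, and Vets \cite{GVV}, and \lem{l:real} is related
to quantum local asymptotic normality \cite{KG}. The protocol in \thm{th:one}
adapts Regev and Vidick's proof of the operator space Grothendieck inequality
\cite{RV}, which uses embezzlement \cite{vDH} and Gaussian matrices; see also
\cite{CJPP}. The second part of \lem{l:repair} follows a device of Datta and
Renner \cite{DR}. The measurement in the converse is the one used for the quantum
de Finetti theorem \cite{CKMR}.

\section{Outline of the proof}

For an operator $O$ on one copy of a system, we abbreviate
$$\tO = \frac{O^{(1)} + O^{(2)} + \cdots + O^{(n)}}{\sqrt n}.$$

First we remove the protocol from the problem. Up to a constant change in
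$\log M$, the optimal fidelity is the largest overlap between two vectors $u$
and $v$. Roughly, $u$ is the state after Alice acts, and $v$ is the target with
Bob's action undone. The vector $u$ has marginal at most $\beta^{\ox n}$ and
satisfies $\tX_1 \le s$. The vector $v$ has marginal at most $\alpha^{\ox n}$
and satisfies $\tX_2 \le r-s$. The variable $s$ records the entanglement that is
exchanged.

Near any product vector $\chi^{\ox n}$, ordered products of functions of the
averages $\tO$ converge to the same products of fields. The commutator of $X_1$
with an operator on $BR$ has mean 0. So in the limit the condition on $X_1$ can
be imposed without violating the condition on the marginal, and likewise for
$X_2$.

For achievability we copy a Gaussian family into $n$ systems and repair the
small errors. For the converse we measure a small fraction of the systems. This
decomposes arbitrary $u$ and $v$ into pieces that are boundedly many excitations
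away from a product vector, and these pieces form a Gaussian family.

\section{The proof}

Put $\Delta_1 = \rho_A \ox \beta^{-1}$ and $\Delta_2 = \rho_B \ox \alpha^{-1}$.
Let $\cK$ be a finite-dimensional auxiliary space. By the Schmidt decomposition,
each $u \in P_\beta\cH \ox \cK$ equals $a\psi$ for a unique map
$a:AC \to A \ox \cK$ that vanishes on $\ker\rho_{AC}$. We have
$u_{BR} \le \beta$ if and only if $\|a\| \le 1$. Moreover $\beta^{-1/2}u$ has
reduced operator $aa^\dagger$ on $A \ox \cK$, so for any $T$ on $\cK$,
\begin{equation}\label{e:col}
\la u|\Delta_1 \ox T|u\ra = \Tr\bigl((\rho_A \ox T)\,aa^\dagger\bigr).
\end{equation}

Define $\Gamma(\psi,M)$ as the supremum of $\Re\la v|u\ra$ over all $\cK$, all
positive definite $T$ on $\cK$, and all $u,v \in \cH \ox \cK$ such that
\begin{equation}\label{e:feas}
\begin{aligned}
u_{BR} &\le \beta, & \la u|\Delta_1 \ox T|u\ra &\le M, \\
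v_{AR} &\le \alpha, & \la v|\Delta_2 \ox T^{-1}|v\ra &\le M.
\end{aligned}
\end{equation}

\begin{theorem} For every $\psi$, $M \ge 1$, and $0<\delta<1$,
$$F(\psi,M) \le \Gamma(\psi,M) \le
    F(\psi,\lceil 2M/\delta^4\rceil) + 6\delta.$$
\label{th:one}\end{theorem}

We will use the following theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. Let
$c_1,\ldots,c_k$ be fixed rectangular matrices. Let $Z_1,\ldots,Z_k$ be
independent $D \times D$ matrices with independent centered complex Gaussian
entries of variance $1/D$. Then almost surely
\begin{multline}\label{e:ht}
\limsup_{D \to \infty}\Bigl\|\sum c_i \ox Z_i\Bigr\| \\
\le \Bigl\|\sum c_i^\dagger c_i\Bigr\|^{1/2}
    + \Bigl\|\sum c_ic_i^\dagger\Bigr\|^{1/2}.
\end{multline}

\begin{proof} Purify a protocol, so that it consists of a shared vector
$\theta \in A_0B_0$ and isometries
$$V_A:ACA_0 \to AA_1Q, \qquad V_B:BB_0Q \to BCB_1,$$
with $\dim Q \le M$. For a suitable unit vector $\theta' \in A_1B_1$, its
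fidelity is $\la v|u\ra$, where
$$u = V_A(\psi \ox \theta), \qquad v = V_B^\dagger(\psi \ox \theta').$$
These vectors lie in $\cH \ox \cK$ with $\cK = A_1B_0Q$, and
$$u_{BRB_0} \le \beta \ox \theta_{B_0}, \qquad
    v_{ARA_1} \le \alpha \ox \theta'_{A_1}.$$
Projecting both vectors onto the supports of $\theta_{B_0}$ and $\theta'_{A_1}$
preserves their overlap and these inequalities. Let
$T = \theta'_{A_1} \ox \theta_{B_0}^{-1} \ox 1_Q$. The vector
$(\beta \ox \theta_{B_0})^{-1/2}u$ has reduced operator at most 1 on $BRB_0$,
hence also on the complement $AA_1Q$. Therefore
$$\la u|\Delta_1 \ox T|u\ra \le \Tr(\rho_A \ox \theta'_{A_1} \ox 1_Q) \le M.$$
The bound for $v$ is symmetric. This proves the first inequality.

Conversely, suppose that \eqref{e:feas} holds. Let $\Pi_A$ be the spectral
projection of $(\beta^{-1/2}T^{1/2}u)_A$ for $[0,M/\delta^2]$. By Markov's
inequality $\Tr\rho_A(1-\Pi_A) \le \delta^2$. Since $v_A \le \rho_A$, this gives
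$\|(1-\Pi_A)v\| \le \delta$. Define $\Pi_B$ symmetrically. Replacing $u$ by
$\Pi_Au$ and $v$ by $\Pi_Bv$ then changes the overlap by at most $2\delta$.

In an eigenbasis of $T$, with eigenvalues $t_k$, write the components of the new
vectors as $a_k\psi$ and $b_k\psi$. Here $a_k:AC \to A$ and $b_k:BC \to B$.
Choose integers $e_k$ with $t_k \le 2^{-e_k} < 2t_k$. Then
\begin{equation}\label{e:rowcol}
\begin{aligned}
\textstyle\sum a_k^\dagger a_k &\le 1, &
    \textstyle\sum 2^{-e_k}a_ka_k^\dagger &\le 2M/\delta^2, \\
\textstyle\sum b_k^\dagger b_k &\le 1, &
    \textstyle\sum 2^{e_k}b_kb_k^\dagger &\le 2M/\delta^2.
\end{aligned}
\end{equation}

Let $L = \lceil 2M/\delta^4\rceil$ and $Q = \C^L$. Take an index set that has
$2^y$ elements $i$ of level $y(i) = y$, for each $1 \le y \le h$. Let each of
$A_0,B_0,A_1,B_1$ be its span tensored with $\C^D$, and let
$$\theta = \theta' = \sum_i (h2^{y(i)})^{-1/2}|i,i\ra \ox \Theta,$$
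where $\Theta \in \C^D \ox \C^D$ is maximally entangled. With independent
Gaussian matrices as in \eqref{e:ht}, set
\begin{align*}
V_A &= \sum (2^{y(j)}L)^{-1/2}\, a_k \ox |j,l\ra\la i| \ox Z_{kijl}, \\
V_B^\dagger &= \sum (2^{y(i)}L)^{-1/2}\, b_k \ox |i,l\ra\la j| \ox Z_{kijl}^T.
\end{align*}
Both sums run over $k$, over $1 \le l \le L$, and over $i,j$ with
$y(j) = y(i)+e_k$. By \eqref{e:rowcol}, in both cases the first term on the
right of \eqref{e:ht} is at most 1 and the second is at most $\delta$. So both
maps have norm at most $1+2\delta$ for large $D$.

We have $(Z \ox 1)\Theta = (1 \ox Z^T)\Theta$, and these vectors are
asymptotically orthonormal for distinct indices. Hence, as $D \to \infty$,
$$\la\psi \ox \theta'|V_BV_A|\psi \ox \theta\ra \to
    \sum_k \Bigl(1-\frac{|e_k|}h\Bigr)_+\la b_k\psi|a_k\psi\ra.$$
Divide each map by $1+2\delta$ and complete it to a channel, which can only
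raise the fidelity. Letting $h \to \infty$, we obtain
$$F(\psi,L) \ge \frac{\Gamma(\psi,M)-2\delta}{(1+2\delta)^2}
    \ge \Gamma(\psi,M)-6\delta. \qedhere$$
\end{proof}

The constraints will usually hold only approximately. The next lemma makes them
exact.

\begin{lemma} (a) Let a unital $C^*$-algebra act on a Hilbert space containing
$u$. If $\omega_u \le \gamma+\gamma'$ for positive functionals $\gamma$ and
$\gamma'$, then some $u'$ in that space has $\omega_{u'} \le \gamma$ and
$\|u-u'\|^2 \le \gamma'(1)$.

(b) Let $u,u' \in P_\beta\cH \ox \cK$ and $T>0$. Suppose that
$u_{BR} \le \beta$ and $\|u-u'\| \le \eta$, where $0<\eta \le 1$. Then some $u''$
satisfies $u''_{BR} \le \beta$, $\|u-u''\| \le 3\sqrt\eta$, and
$$\la u''|\Delta_1 \ox T|u''\ra \le \la u'|\Delta_1 \ox T|u'\ra.$$
\label{l:repair}\end{lemma}

\begin{proof} (a) Let $\xi$ and $\xi'$ be GNS vectors for $\gamma$ and
$\gamma'$. The map $y(\xi \oplus \xi') \mapsto yu$, extended by 0 on the
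orthogonal complement of its domain, is a contraction $c$ that intertwines the
algebra. Take $u' = c(\xi \oplus 0)$.

(b) Write $u = a\psi$ and $u' = a'\psi$, and put $e = a'-a$ and
$$g = \bigl(1+\eta+(1+\eta^{-1})e^\dagger e\bigr)^{-1/2}.$$
Since $\|a\| \le 1$, we have $a'^\dagger a' \le g^{-2}$, so $\|a'g\| \le 1$.
Take $u'' = a'g\psi$. The last inequality of the lemma follows from
\eqref{e:col} and $g \le 1$. Also $\|eg\| \le \sqrt\eta$, and
$$(1-g)^2 \le 1-g \le \tfrac12\bigl(\eta+(1+\eta^{-1})e^\dagger e\bigr),$$
so that $\|(1-g)\psi\|^2 \le 2\eta$. Now use $u''-u = eg\psi - a(1-g)\psi$.
\end{proof}

We turn to the central limit theorem. Let $\chi \in \cV$ be a unit vector and
let $U$ be a unitary on $\cV$. Define $J:\cF(\chi) \to \Sym^n(\cV)$ on a
$k$-particle vector $w$ by
$$Jw = \tbinom nk^{1/2}\, U^{\ox n}\Sym(w \ox \chi^{\ox(n-k)}),$$
and by 0 if $k>n$. It is unitary from the vectors with at most $n$ particles
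onto $\Sym^n(\cV)$. It carries the particle number to $K_{U\chi}$, where
$$K_\chi = \sum_{i=1}^n (1-|\chi\ra\la\chi|)^{(i)}$$
counts the excitations above $\chi$.

\begin{lemma} Let $U_n \to 1$ and $\chi_n = U_n\chi$, and let $J_n$ be the
corresponding maps. Let $O_n \to O$ be Hermitian operators on $\cV$ with
$\sqrt n\la\chi_n|O_n|\chi_n\ra \to z$. Then for each bounded continuous $g$,
$$J_n^\dagger\, g(\tO_n)\, J_n \to g\bigl(a(O\chi)+a^\dagger(O\chi)+z\bigr)$$
strongly. Ordered products of such operators converge as well.
\label{l:clt}\end{lemma}

\begin{proof} After conjugating $O_n$, we may assume that $U_n = 1$. If
$\xi_n \to \xi$ in $\chi^\perp$, then the binomial theorem gives
\begin{equation}\label{e:exp}
J_n^\dagger(\chi+\xi_n/\sqrt n)^{\ox n} \to
    e(\xi) = \bigoplus_k \xi^{\ox k}/\sqrt{k!}
\end{equation}
in norm. By Taylor expansion,
$$e^{itO_n/\sqrt n}(\chi+\xi/\sqrt n) = c_n(\chi+\xi_n/\sqrt n),$$
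where $\xi_n \to \xi+itO\chi$ in $\chi^\perp$ and
$$c_n^n \to \exp\bigl(itz+it\la O\chi|\xi\ra-t^2\|O\chi\|^2/2\bigr).$$
This is the action of the limiting Weyl operator on $e(\xi)$. The vectors
$e(\xi)$ are total, so the lemma holds for $g(x) = e^{itx}$.

As in \cite{Kuperberg}, we pass to smooth $g$ with compact support by Fourier
inversion and dominated convergence, and then to continuous $g$ with compact
support by uniform approximation. The spectral measures of $\tO_n$ in the
vectors $J_nw$ are therefore tight for each $w$, which handles bounded $g$.
Finally, $\tO_n$ preserves $\Sym^n(\cV)$, and products of bounded, strongly
convergent sequences converge strongly.
\end{proof}

Now let $\chi$ be a base point. If $O$ is a centered operator on $\supp\beta$,
then \eqref{e:ccr} gives
$$[\phi(X_1),\phi(O)] = -\Tr(\beta[\log\beta,O]) = 0.$$
Also $X_1$ commutes with $P_\beta$. Thus any function of $\phi(X_1)$ with values
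in $[0,1]$ preserves $\cF_\beta(\chi)$ and can only decrease $\omega_u$. The
same holds for $X_2$ and $\alpha$. We may therefore absorb the projections in
\eqref{e:G} into $u_j$ and $v_j$. In other words, $G(r)$ is the supremum of
$\Re\sum_j\la v_j|u_j\ra$ over the Gaussian families with
\begin{equation}\label{e:hard}
\begin{aligned}
u_j &= \one[\phi_j(X_1) \le s_j]\,u_j, \\
v_j &= \one[\phi_j(X_2) \le r-s_j]\,v_j.
\end{aligned}
\end{equation}
In particular $G$ is non-decreasing and at most 1. A single term with $d=0$,
$s=r/2$, and $u=v=\Omega$ in \eqref{e:G} shows that $G(r) \to 1$ as
$r \to \infty$.

Write $P_\beta\cV = \supp\beta \ox \cZ$. We will need Araki's duality theorem
\cite{Araki}: the commutant of the Weyl operators of a real subspace of the
one-particle space is generated by the Weyl operators of its symplectic
complement.

\begin{lemma} For each base point and drift, the fields define a faithful normal
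representation of $\cM_\beta$ on $\cF_\beta(\chi)$. Its image is the commutant
of the Weyl operators of the vectors $O\chi$, where $O$ is Hermitian on $\cZ$
with mean $0$. For each $L$, the functionals $\omega_u$ lie in a norm-compact
set, provided that $\|u\| \le 1$, that $u$ has at most $L$ particles, and that
$|\Tr(dO)| \le L\|O\|$ on $\cO$.
\label{l:dual}\end{lemma}

\begin{proof} Let $\mathfrak h$ be the complex span of the vectors $O\chi$, with
$O$ centered on $\supp\beta$. The map $O\chi \mapsto O\beta^{1/2}$ identifies it
with a Hilbert space that does not depend on $\chi$. The Fock space over
$\mathfrak h$ is a tensor factor of $\cF_\beta(\chi)$. When $d=0$, the fields
act on this factor by the GNS representation of $\gamma_\beta$.

Since $O \mapsto O\chi$ is injective on these $O$, there is a vector
$\xi \in \mathfrak h$ with $\Tr(dO) = 2\Re\la\xi|O\chi\ra$ that depends linearly
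on the functional $\Tr(d\,\cdot)$. So the drift is implemented by conjugation
with a Weyl operator, which is strongly continuous in $\xi$. This proves the
first claim. It also proves the last, because the reduced operators of the
vectors $u$ on the factor form a bounded set in a finite-dimensional space.

For the second claim, view $\chi$ as a surjective map $\cZ^* \to \supp\beta$. A
vector $\xi \perp \chi$ is symplectically orthogonal to all the stated vectors
exactly when $\xi^\dagger\chi = \chi^\dagger\xi$. In that case $\xi$ vanishes on
$\ker\chi$, so $\xi = O\chi$ for an operator $O$ on $\supp\beta$. The same
equation then says that $O$ is Hermitian, and $\xi \perp \chi$ says that it is
centered. The converse is immediate. Now apply Araki's theorem.
\end{proof}

We next copy a base point and a drift into $n$ systems. Let $\tau = \chi_\cH$.
For large $n$,
$$\tau_n = \tau + (d-\tau\Tr d)/\sqrt n$$
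is a state with $\tau_n = P\tau_nP$. Choose purifications $\chi_n \to \chi$ of
$\tau_n$, and unitaries $U_n \to 1$ with $U_n\chi = \chi_n$ that are the
identity on $(1-P)\cV$. Then $\sqrt n\la\chi_n|O|\chi_n\ra = \Tr(dO)$ for
$O \in \cO$, so by \lem{l:clt} the averages $\tO$ converge to the fields
$\phi(O)$. Moreover $J_n$ maps $\cF_\beta(\chi)$ into $\Sym^n(P_\beta\cV)$, and
likewise for $\alpha$. For the $j$th member of a family we call this map
$J_{nj}$.

\begin{lemma} Suppose that the vectors $u_j$ satisfy their parts of
\eqref{e:dom} and \eqref{e:hard}, and let $\eta>0$. Then there are vectors
$u_{nj} \in \cV^{\ox n}$ with $\|u_{nj}-J_{nj}u_j\| \to 0$ and
\begin{gather*}
\sum_j (u_{nj})_{BR} \le \beta^{\ox n}, \\
\sum_j e^{-n\mu_1-(s_j+\eta)\sqrt n}\la u_{nj}|\Delta_1^{\ox n}|u_{nj}\ra \le 1.
\end{gather*}
\label{l:real}\end{lemma}

\begin{proof} Let $\omega_n = \sum_j(J_{nj}u_j)_{BR}$. We first show that
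\begin{equation}\label{e:pos}
\Tr(\omega_n-\beta^{\ox n})_+ \to 0.
\end{equation}
Let $\Lambda_n$ project onto the positive part of $\omega_n-\beta^{\ox n}$; it
is permutation invariant. Given any subsequence, pass to a further one along
which $J_{nj}^\dagger\Lambda_nJ_{nj}$ converges weakly on $\cF_\beta(\chi_j)$
for every $j$. The operator $\Lambda_n$ commutes with all averages of operators
on $\cZ$, which we center at $\chi_n$. By Lemmas~\ref{l:clt} and~\ref{l:dual},
the weak limit represents an element $0 \le \Lambda^j \le 1$ of $\cM_\beta$.

We claim that $\Lambda^j$ does not depend on $j$. Fix $j$, let $\beta_n$ be the
marginal of $\chi_n$ on $BR$, and put
$\chi_n' = \beta^{1/2}\beta_n^{-1/2}\chi_n$. This vector has marginal exactly
$\beta$. The sequence $\sqrt n(\chi_n'-\chi_n)$ converges and
$\la\chi_n|\chi_n'\ra$ is real. So by \eqref{e:exp}, the vectors
$J_{nj}^\dagger(\chi_n')^{\ox n}$ converge in norm. By \lem{l:clt} their limit
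induces the state $\gamma_\beta$ on $\cM_\beta$, and
$$\gamma_\beta(e^{i\phi(O)}\Lambda^je^{i\phi(O')}) =
    \lim\Tr(\beta^{\ox n}e^{i\tO}\Lambda_ne^{i\tO'})$$
for all centered $O,O'$ on $\supp\beta$. The left side determines $\Lambda^j$,
and the right side does not involve $j$. This proves the claim.

Call the common element $\Lambda$. By \eqref{e:dom},
$$\Tr\Lambda_n(\omega_n-\beta^{\ox n}) \to
    \sum_j\omega_{u_j}(\Lambda)-\gamma_\beta(\Lambda) \le 0,$$
which proves \eqref{e:pos}.

By \lem{l:repair}(a), the vector $\bigoplus_jJ_{nj}u_j$ is within $o(1)$ of one
that satisfies the first inequality of the lemma. By \lem{l:clt} and
\eqref{e:hard}, it is also within $o(1)$ of
$$\bigoplus_j\one[\tX_1 \le s_j+\eta]\,J_{nj}u_j,$$
which satisfies the second. \lem{l:repair}(b), applied to $\psi^{\ox n}$, gives
a vector that satisfies both.
\end{proof}

Achievability follows at once. Take a Gaussian family that satisfies
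\eqref{e:hard}, and apply \lem{l:real} to the $u_j$ and its mirror image to the
$v_j$. Put
$$M^2 = e^{nI+(r+2\eta)\sqrt n}, \qquad t_j = Me^{-n\mu_1-(s_j+\eta)\sqrt n}.$$
Then $\bigoplus u_{nj}$, $\bigoplus v_{nj}$, and $T = \bigoplus t_j$ satisfy
\eqref{e:feas} for $\psi^{\ox n}$. Their overlap tends to $\sum\la v_j|u_j\ra$.
By \thm{th:one}, with $M_n$ as in \thm{th:main},
\begin{equation}\label{e:lower}
\liminf F(\psi^{\ox n},M_n) \ge G(r') \quad \text{for all } r'<r.
\end{equation}

For the converse we call the number of copies $N$. Fix a small $\eta>0$, and put
$m = \lceil\eta^4N\rceil$ and $n = N-m$. Averages $\tO$ will refer to the first
$n$ copies. Let $f:\R \to [0,1]$ be continuous, equal to 1 on $(-\infty,0]$ and
to 0 on $[\eta,\infty)$. Implied constants depend only on $\psi$, and $o(1)$
refers to $N \to \infty$.

\begin{lemma} Let $u,v,T$ satisfy \eqref{e:feas} for $\psi^{\ox N}$, with
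$2\log M \le NI+(r+\eta)\sqrt N$. Put $r' = (r+7\eta)\sqrt{N/n}$. Then there are
finitely many vectors $u_k,v_k \in \Sym^N(\cV)$ and real numbers $s_k$ with
$\sum(u_k)_{BR} \le \beta^{\ox N}$ and $\sum(v_k)_{AR} \le \alpha^{\ox N}$, such
that $\la v|u\ra$ is within $O(\eta)+o(1)$ of
\begin{equation}\label{e:ord}
\sum_k\la v_k|f(\tX_2-r'+s_k)\,f(\tX_1-s_k)|u_k\ra.
\end{equation}
\label{l:cut}\end{lemma}

\begin{proof} Decompose $u$ and $v$ in an eigenbasis of $T$. The overlap and the
constraints are permutation invariant, and they are linear in the density
matrices of the vectors $u_k \oplus v_k \in \C^2 \ox \cH^{\ox N}$. Average each
density matrix over permutations and purify it by its square root. After
doubling the index set, we may thus assume that $u_k,v_k \in \Sym^N(\cV)$.

Let $t_k$ be the eigenvalues of $T$, and put $\sigma_k = \log(M/t_k)-N\mu_1$. By
\eqref{e:feas} and Markov's inequality, $u$ and $v$ are within $o(1)$ of the
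respective spectral subspaces
\begin{align*}
\textstyle\sum_{i \le N}X_1^{(i)} &\le \sigma_k+\eta\sqrt N, \\
\textstyle\sum_{i \le N}X_2^{(i)} &\le (r+2\eta)\sqrt N-\sigma_k.
\end{align*}
Let $\Pi_A$ project onto the event that the centered sum of $\log\rho_A$ over
the last $m$ copies is at least $-\eta\sqrt N$. Define $\Pi_B$ likewise. Since
$v_A \le \rho_A^{\ox N}$ and $u_B \le \rho_B^{\ox N}$, Chebyshev's inequality
gives
\begin{equation}\label{e:cheb}
\|(1-\Pi_A)v\| + \|(1-\Pi_B)u\| = O(\eta).
\end{equation}
The same estimate holds for the centered sum of $-\log\beta$ in $u$, and for
that of $-\log\alpha$ in $v$.

All terms of $\sum X_1^{(i)}$ commute. Hence $\Pi_Au$ is within $O(\eta)+o(1)$
of the subspace $\tX_1 \le s_k$, where
$s_k = (\sigma_k+3\eta\sqrt N)/\sqrt n$. Similarly $\Pi_Bv$ is that close to the
subspace $\tX_2 \le r'-s_k$. Now insert $\Pi_B\Pi_A$ in $\la v|u\ra$ by
\eqref{e:cheb}, and then insert the two factors $f$. The projections commute
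with these factors, so we can remove them again by \eqref{e:cheb}.
\end{proof}

\begin{remark} Repeat this argument with all $N$ copies in place of the last
$m$, and with the threshold $-\ell\sqrt N$. Up to $O(1/\ell)+o(1)$, the vector
$\Pi_Au$ lives on indices with $\sigma_k \ge -(2\ell+\eta)\sqrt N$, and $\Pi_Bv$
lives on indices with $\sigma_k \le (r+2\ell+2\eta)\sqrt N$. These sets are
disjoint when $r<-4\ell-3\eta$. With \eqref{e:lower}, this shows that
$G(r) \to 0$ as $r \to -\infty$.
\end{remark}

\begin{lemma} With $M_N$ as in \thm{th:main},
$$\limsup\Gamma(\psi^{\ox N},M_N) \le G(r'') \quad \text{for all } r''>r.$$
\label{l:upper}\end{lemma}

\begin{proof} Work along a subsequence that attains the upper limit, and apply
\lem{l:cut} to nearly optimal vectors. We convert \eqref{e:ord} to a Gaussian
family in four steps.

\emph{1. Measurement.} Let $\nu$ be the invariant measure on unit vectors of
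$\cV$ with total mass $\dim\Sym^m(\cV)$. Then
$\int|\chi\ra\la\chi|^{\ox m}d\nu$ is the identity on $\Sym^m(\cV)$. Contract
the last $m$ copies with $\chi^{\ox m}$ to get vectors
$u_{k\chi},v_{k\chi} \in \Sym^n(\cV)$. For any operator $y$ on the first $n$
copies,
$$\la v_k|y|u_k\ra = \int\la v_{k\chi}|y|u_{k\chi}\ra\,d\nu,$$
and similarly for $u$ alone and for $v$ alone. The resolution of the identity on
$m+1$ copies gives
\begin{multline}\label{e:exc}
\sum_k\int\la u_{k\chi}|K_\chi|u_{k\chi}\ra\,d\nu \\
\le n\Bigl(1-\frac{\dim\Sym^m(\cV)}{\dim\Sym^{m+1}(\cV)}\Bigr) = O(\eta^{-4}),
\end{multline}
and the same for $v$.

\emph{2. Localization.} Split a Hermitian $O$ into blocks along
$\C\chi \oplus \chi^\perp$. The off-diagonal blocks create or remove one
excitation, and $K_\chi \le n$. So for $w \in \Sym^n(\cV)$,
$$\|(\tO-\sqrt n\la\chi|O|\chi\ra)w\| \le
    O(1)\,\|O\|\,\|(K_\chi+1)^{1/2}w\|.$$
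If $O$ is centered on $BR$, then
$\sum_k\int\|\tO u_{k\chi}\|^2d\nu \le \Tr(\beta O^2)$. Also
$K_\chi \ge n\|(1-P_\beta)\chi\|^2$ as a quadratic form on $\Sym^n(P_\beta\cV)$,
which contains $u_{k\chi}$. By \eqref{e:exc}, outside a set of $\chi$ that
carries squared norm $O(\eta^{-4}L^{-2})$ of $u$,
$$\sqrt n\,|\la\chi|O|\chi\ra| \le L\|O\|, \qquad
    \sqrt n\,\|(1-P_\beta)\chi\| \le L$$
for all centered $O$ on $BR$. The corresponding statement holds for $v$, $AR$,
and $\alpha$. Take $L = \eta^{-3}$ and discard every $\chi$ that fails either
test. This lowers both marginals, and by Cauchy--Schwarz it changes
\eqref{e:ord} by $O(\eta)$.

For each remaining $\chi$ put $\chi^\circ = P\chi/\|P\chi\|$. The kernel of
$(1-P_\alpha)+(1-P_\beta)$ is the range of $P$, so
$\|\chi-\chi^\circ\| = O(L/\sqrt n)$. Hence
$K_{\chi^\circ} \le 2K_\chi+O(L^2)$. By \eqref{e:exc} there is an $L'$,
independent of $N$, such that truncation to $K_{\chi^\circ} \le L'$ changes $u$
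and $v$ by at most $\eta$ in norm. Since $\chi^\circ \in P\cV$, the truncation
commutes with $P_\alpha^{\ox n}$ and $P_\beta^{\ox n}$. From now on we use the
truncated vectors.

\emph{3. Gaussian approximation.} Every limit point of the vectors $\chi^\circ$
is a base point. So there are base points $\chi^*$ with
$\|\chi^*-\chi^\circ\| = o(1)$ uniformly. Take unitaries $U = 1+o(1)$ with
$U\chi^* = \chi^\circ$ that are the identity on $(1-P)\cV$. All choices can be
made Borel in $\chi$. Use the drift $d = \sqrt n\,(\chi^\circ)_\cH$. It may be
large, but $|\Tr(dO)| = O(L)\|O\|$ on $\cO$. The vectors
$$J^\dagger u_{k\chi} \in \cF_\beta(\chi^*), \qquad
    J^\dagger v_{k\chi} \in \cF_\alpha(\chi^*)$$
have at most $L'$ particles.

Consider a fixed polynomial in operators $e^{i\tO}$ with $O \in \cO$, or the
ordered product in \eqref{e:ord}. Its matrix elements between normalized
truncated vectors differ by $o(1)$ from those of the same expression in the
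fields, uniformly in $\chi$ and $s_k$. For otherwise we could choose a
subsequence of counterexamples along which $\chi^\circ$, the functional
$\Tr(d\,\cdot)$ on $\cO$, the two vectors, and $s_k \in [-\infty,\infty]$ all
converge. By \lem{l:clt}, both matrix elements would have the same limit. Thus,
up to $o(1)$, we may replace the averages in \eqref{e:ord} by fields.

\emph{4. The marginals.} Let
$$\omega_N = \sum_k\int\omega_{J^\dagger u_{k\chi}}\,d\nu.$$
By \lem{l:dual}, these functionals lie in the closed convex hull of a
norm-compact set, which is compact. So we may assume that $\omega_N \to \omega$
in norm.

Let $x$ be a self-adjoint linear combination of Weyl operators of $\beta$. Let
$x_n$ be the self-adjoint operator obtained by replacing each $\phi(O)$ by
$\tO$. Put $g(t) = \min\{\max\{t,0\},1\}$. Before truncation the marginal on the
first $n$ copies was at most $\beta^{\ox n}$, and truncation changed it by at
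most $2\eta$ in trace norm. Test it against $g(x_n)$. Since the $x_n$ are
uniformly bounded, we can approximate $g$ by polynomials and apply step~3. The
result is
$$\omega(g(x)) \le \gamma_\beta(g(x))+2\eta.$$
By Kaplansky's density theorem, the elements $g(x)$ are strongly dense in the
positive unit ball of $\cM_\beta$. Hence
$\|(\omega_N-\gamma_\beta)_+\| \le 3\eta$ for large $N$. The same argument
applies to $v$.

Fix such a large $N$. The integrands take values in separable Banach spaces, so
we can approximate the two functionals and the value \eqref{e:ord}
simultaneously by one finite sum, within $\eta$. By \lem{l:repair}(a), changing
the vectors by $O(\sqrt\eta)$ makes \eqref{e:dom} exact. Finally, absorb the
factors $f$ into the vectors. This gives a Gaussian family that satisfies
\eqref{e:hard} with $s_k+\eta$ and $r'+2\eta$ in place of $s_j$ and $r$.
Therefore
$$\limsup\Gamma(\psi^{\ox N},M_N) \le G(r'+2\eta)+O(\sqrt\eta).$$
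For small $\eta$ and large $N$ we have $r'+2\eta \le r''$. Let $\eta \to 0$.
\end{proof}

\thm{th:one}, equation~\eqref{e:lower}, and \lem{l:upper} give the limit in
\thm{th:main}. They also give the expansion of $q_n(\eps)$ whenever $G$ is less
than $\sqrt{1-\eps^2}$ to the left of some point and greater than it to the
right. A monotone function is constant on intervals at only countably many
heights, so this proves \thm{th:main}.

It remains to prove \thm{th:merge}. The definition of $G$ is symmetric in $A$
and $B$, so we may assume that $B$ is trivial. Then $\beta = \rho_R$, and $\psi$
purifies $\rho_{CR}$. Let $Y = a(X\psi)+a^\dagger(X\psi)$, acting on the Fock
space over $\psi^\perp$.

\begin{lemma} The field $Y$ commutes with $\cM_\beta$, and
$$G_\sigma(r) = \sup\{\Re\la\Omega|\one[Y \le r]|w\ra :
    \omega_w \le \gamma_\beta\}.$$
If $V>0$, this function increases continuously and strictly from $0$ to $1$.
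\label{l:eval}\end{lemma}

\begin{proof} Each term of $\Tr_C(X\rho_{CR})$ is Hermitian, by cyclicity of the
partial trace for the term with $\log\sigma$. So $H$ is Hermitian. Identify the
vector $O\psi$, for $O$ on $R$, with the matrix $O\rho_R^{1/2}$. The orthogonal
projection of $X\psi$ onto the space of these vectors is $\rho_R^{1/2}H$, and
the remainder has squared norm $W$. Hence $Y = Y'+Y''$, where $Y'$ is the field
of right multiplication by $H$. The field $Y''$ lives on a tensor factor on
which $\cM_\beta$ acts trivially, and it has variance $W$ in the vacuum. Both
commute with $\cM_\beta$.

Put $p = \Phi((r-Y')/\sqrt W)$. The vectors $\one[Y \le r]\Omega$ and
$p^{1/2}\Omega$ induce the same functional on $\cM_\beta$, so they are related
by a partial isometry in the commutant. The admissible $w$ are the vectors
$c\Omega$ with $c$ a contraction in the commutant. Thus the supremum equals
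\begin{equation}\label{e:sup}
\sup_{\|c\| \le 1}|\la\Omega|p^{1/2}c|\Omega\ra|.
\end{equation}
By compressing to the vacuum of the other factor, we may take $c$ in the
commutant on the Fock space over $\mathfrak h$. By \lem{l:dual}, this commutant
is generated by the fields of right multiplication.

For $\lambda_i>\lambda_j$, the Hermitian matrices supported on the entries $ij$
and $ji$ give a conjugate pair of such fields. In suitable units the pair has
commutator $2i(\lambda_i-\lambda_j)$ and variances $\lambda_i+\lambda_j$, so it
is a thermal oscillator with ratio $\lambda_j/\lambda_i$. The matrices that
commute with $\rho_R$ give central Gaussian variables. These pieces are
independent in the vacuum. So the commutant is the algebra of bounded
operator-valued functions of the central variables, its state is
$E\Tr(\gamma\,\cdot)$, and after a phase rotation of each oscillator
$Y' = \zeta+\hat H$. Therefore \eqref{e:sup} equals $E\|\gamma p^{1/2}\|_1$,
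which is \eqref{e:closed}.

Suppose that $V>0$. Then $Y$ has a non-degenerate Gaussian law in the vacuum. So
$\one[Y \le r]\Omega$ is continuous in $r$, with limits $0$ and $\Omega$, and
$G_\sigma$ is continuous with limits 0 and 1. Increasing $r$ increases
$\gamma p\gamma$, and changes it with positive probability. Since the square
root is operator monotone, $G_\sigma$ increases strictly.
\end{proof}

To prove part (a), take $\sigma = \rho_C$, so that $X\psi = (X_1+X_2)\psi$. Every
base point purifies $\alpha$, so we may identify it with $\psi$. Extra
one-particle modes do not affect \lem{l:eval}. A drift is supported on
$\supp\alpha$, so it is implemented by a Weyl operator that preserves
$\cF_\alpha$, and we may take all drifts to be 0. Since $\cO$ now consists of
operators on $AR$, the field $\phi(X_2)$ commutes with all fields.

In a Gaussian family, \eqref{e:dom} implies that $v_j = b_j\Omega$, where the
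$b_j$ commute with $\cM_\alpha$ on $\cF_\alpha$ and
$\sum b_j^\dagger b_j \le 1$. Extend $b_j$ by the identity on the remaining
tensor factor of $\cF$. It then commutes with every $\phi(O)$. If \eqref{e:hard}
holds, we can move the projections across $b_j$ to get
$$\sum_j\la v_j|u_j\ra = \la\Omega|\one[Y \le r]|w\ra, \qquad
    w = \sum_jb_j^\dagger u_j.$$
Since $\omega_w \le \sum\omega_{u_j} \le \gamma_\beta$, we obtain
$G(r) \le G_\sigma(r)$.

Conversely, let $\omega_w \le \gamma_\beta$. Partition a long interval into
intervals $I_j$ of length $\eta$, and put $s_j = r-\inf I_j$ and
\begin{align*}
u_j &= \one[\phi(X_2) \in I_j]\,\one[Y \le r]\,w, \\
v_j &= \one[\phi(X_2) \in I_j]\,\Omega.
\end{align*}
This family satisfies \eqref{e:hard} at $r+\eta$, so
$G(r+\eta) \ge G_\sigma(r)$. Part (a) now follows from \thm{th:main} and
\lem{l:eval}. (If $V=0$, then $G_\sigma$ jumps from 0 to 1 at $r=0$.)

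To prove part (b), take $\sigma = 1$ and let $A$ purify $\rho_{CR}$. Then
$X\psi = X_1\psi$ and $\mu_1 = -S(C|R)$. We use the lemmas with
$\cV = \cH \ox C$, $\chi = \psi$, and $d=0$; their proofs do not depend on the
second factor of $\cV$. For one copy, Uhlmann's theorem shows that the best
fidelity in the definition of $H_{\min}^\eps$, at a given $\lambda$, is the
maximum of $\Re\la\psi|u\ra$ over the $u \in ACR$ with
\begin{equation}\label{e:hmin}
u_R \le \rho_R, \qquad (\rho_R^{-1/2}u)_A \le e^\lambda.
\end{equation}
Here we used that $\rho_R^{-1/2}u$ has the same non-zero spectrum on $A$ and on
$CR$. Apply this to $n$ copies with $\lambda = n\mu_1+r\sqrt n$.

If $u_n$ satisfies \eqref{e:hmin}, then
$\la u_n|\Delta_1^{\ox n}|u_n\ra \le e^\lambda$. So $u_n$ is within $o(1)$ of
$f(\tX_1-r-\eta)u_n$. Project $u_n$ onto $\Sym^n(\cV)$, apply $J_n^\dagger$, and
let $w$ be a weak limit point. For $x$ in the Weyl algebra, with $x_n$ as above,
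\lem{l:clt} gives
$$\|xw\|^2 \le \limsup\|x_nu_n\|^2 \le \gamma_\beta(x^\dagger x).$$
So $\omega_w \le \gamma_\beta$. Along the same subsequence the fidelity tends to
$\Re\la\Omega|f(Y-r-\eta)|w\ra$, which is at most $G_1(r+2\eta)$ by
\lem{l:eval}.

In the other direction, apply \lem{l:real} to the single vector
$\one[Y \le r-2\eta]w$, where $w$ is nearly optimal in \lem{l:eval}. Then apply
the projection $\Pi_A$ from the proof of \thm{th:one}, with $\delta = 1/n$. For
large $n$ the resulting vector satisfies \eqref{e:hmin}, and its overlap with
$\psi^{\ox n}$ tends to $\la\Omega|\one[Y \le r-2\eta]|w\ra$. Letting
$\eta \to 0$, we conclude that the best fidelity converges to $G_1(r)$ at every
point of continuity. This proves \thm{th:merge}.

\section{Not the proof}

Several simpler arguments suggest themselves. Their shortcomings explain the
form of the two theorems.

One might expect a normal approximation with a single variance. H\"older's
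inequality, applied to \eqref{e:closed}, gives only
$$\Phi(r/\sqrt V) \le G_\sigma(r) \le \Phi(r/\sqrt V)^{1/2}.$$
The lower bound is attained when $\rho_{CR}$ is pure, which recovers the result
of Abdelhadi and Renes. The upper bound is attained when $H=0$.

One might then treat $H$ as a classical Gaussian variable, which would give
$E\Tr(\gamma p^{1/2})$. This is correct if $H$ commutes with $\rho_R$, and
otherwise it is strictly too small. Indeed, equality in
$\|\gamma p^{1/2}\|_1 \ge \Tr(\gamma p^{1/2})$ forces $p$ to commute with
$\gamma$. The ground state of the oscillators would then be an eigenvector of a
non-constant function of $\hat H$, which is impossible.

Since the first-order cost is $(\mu_1+\mu_2)/2$, one might apply a one-variable
central limit theorem to $X_1+X_2$. We did this for splitting, where $\phi(X_2)$
is central. In general the two conditions are imposed on different vectors, and
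$$[\phi(X_1),\phi(X_2)] = \la\chi|[\log\beta,\log\alpha]|\chi\ra$$
need not vanish. The order of the projections in \eqref{e:G} must then be kept.

Using only the given state $\rho_{ABR}$ as the base point yields valid
protocols, but it does not yield a converse. By \thm{th:one}, the problem
depends essentially on $\alpha$ and $\beta$ alone, and a protocol is free to pass
through any other state with the same two marginals.

Finally, convergence of characteristic functions does not by itself control the
operator inequality $u_{BR} \le \beta^{\ox n}$, because most tests on $n$ copies
are not functions of averages. The duality in \lem{l:dual} shows that these
tests have limits in $\cM_\beta$. That argument needs $\beta$ to be invertible
on the space where it is applied, which is why $u$ is confined to
$\cF_\beta(\chi)$.

\end{document}
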